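\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}

\begin{document}

\title{Voter model dynamics on small-world networks beyond the annealed approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The voter model on a ring with a density $p$ of random shortcuts has a known solution when the shortcuts are redrawn at every step. We remove this approximation. On the quenched network we obtain the exact correlation length for every $p$, together with the decay rates of all moments of the correlation function. For small $p$ the correlation length is $1/(\mu_1p)$, where $\mu_1$ is the ground-state energy of a radial Schr\"odinger operator. The correlation function is neither a pure exponential nor self-averaging. The mean time to order $L$ sites is given by a variational principle, and for small $p$ it lies between $0.34L/p$ and $0.64L/p$. For shortcuts of lifetime $1/\gamma$ we solve the stationary state in closed form throughout the regime $p\to0$, $\gamma\gg p^2$. The correlation function is then $e^{-r/\xi}$ with $\xi^2=(2+\sqrt{1+2/\gamma})/(2p)$. The annealed result is the endpoint $\gamma=\infty$.
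\end{abstract}

\maketitle

\section{Introduction}

A few long-range links can change completely the way in which a system orders. The voter model on a small-world network~\cite{Watts98} is a basic example. On a ring its domains grow without limit. When shortcuts are added, growth stops at a finite size, and consensus is reached only after a time proportional to the number $L$ of sites.

Castellano, Vilone and Vespignani found this behavior in simulations, with a domain size of order $1/p$ for a density $p$ of shortcuts~\cite{CVV03}. Vilone and Castellano then solved the annealed network, whose shortcuts are redrawn at each update~\cite{VC04}. They obtained an exponential correlation function, with correlation length $\sqrt{3/(2p)}$ for small $p$. As they pointed out, this exponent disagrees with the simulations of the quenched network.

Later rigorous work has explained the dependence on $L$. Meeting times of order $L$ were established on small worlds~\cite{Durrett07,Bertacchi}. Oliveira showed that on rapidly mixing graphs the consensus time has a universal law, up to a model-dependent time scale~\cite{Oliveira13}. That scale has been expressed through escape probabilities for the configuration model~\cite{Hermon22}. It is known explicitly on random regular graphs, both static~\cite{Avena24} and rewired~\cite{Avena25}, where the distance between two walkers on the limiting tree is a Markov chain. Small worlds lack this symmetry. For the simpler problem of one walker, perturbation theory predicts a length of order $1/p$, but infinitely many diagrams contribute to its coefficient~\cite{Kozma04}. To our knowledge, neither the correlation length of the quenched voter model nor the dependence of its ordering time on $p$ has been derived.

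Here we derive both, and we describe the crossover from the annealed behavior.
\begin{enumerate}
\item On the quenched network, the decay rates of the average correlation, of all its moments and of its typical value are given exactly, for every $p$, by Eqs.~(\ref{lambdaq}) and~(\ref{lambdatyp}). Their small-$p$ limits are in Eq.~(\ref{smallp}).
\item The quenched ordering time is given by Eqs.~(\ref{var}) and~(\ref{tau}). For small $p$ this time and the density of active bonds are determined within a factor $1.83$, Eqs.~(\ref{nA}) and~(\ref{taubounds}).
\item For shortcuts of any lifetime much shorter than $p^{-2}$, the whole stationary correlation function is given for $p\to0$ by Eq.~(\ref{blink}).
\end{enumerate}
The main step for the quenched network is to show that the probability that two walkers meet decays at the same rate as the Green function of one walker. This holds even though the averages are dominated by atypical networks.

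Section~\ref{model} defines the model. Section~\ref{analytical} treats the quenched network. Section~\ref{lifetime} deals with shortcuts of finite lifetime, and Section~\ref{range} with rings of longer range. The last section lists what remains open. The small-$p$ limit is derived in the Appendix.

\section{The model}
\label{model}

Take a ring of $L$ sites and join each pair of non-neighboring sites by a shortcut with probability $p/L$. We write $z_x$ for the degree of $x$ and $y\sim x$ for its neighbors. The spins $\sigma_x=\pm1$ are initially independent and unbiased. At rate 1, each site copies a uniformly chosen neighbor. These are the network and the rates of Ref.~\cite{VC04} before annealing. The shortcuts stay fixed, except in Section~\ref{lifetime}. An overbar denotes the average over networks.

As $L\to\infty$, the neighborhood of a site $0$ converges to that of a random tree of lines. Each site of the line $\mathbb Z$ has a Poisson number of shortcuts with mean $p$. Each shortcut leads to a new line, whose sites have further shortcuts with the same law, and so on. The stationary state is defined by letting $L\to\infty$ and then $t\to\infty$, so it lives on this tree. As a limit of finite graphs with a uniformly chosen root, the tree obeys the mass transport principle~\cite{AldousLyons}:
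\be
\av{\sum_yF(0,y)}=\av{\sum_yF(y,0)}
\label{mtp}
\ee
for every $F\ge0$. Here and below, functions of sites may depend on the network but not on its labeling.

\section{Analytical treatment}
\label{analytical}

\subsection{Equation for the correlation function}
\label{equation}

Consider two independent walkers, each jumping at rate 1 to a uniformly chosen neighbor. Let $P_t(x,y)$ be the transition probability of one walker and $\mathcal L$ the generator of the pair. Let $T$ and $Z$ be the time and place of their first meeting. We use $\PP_{xy}$ and $\EE_{xy}$ for walkers started at $x$ and $y$ on a fixed network. By duality~\cite{Liggett85},
\be
C_{xy}(t)\equiv\langle\sigma_x\sigma_y\rangle=\PP_{xy}(T\le t).
\ee
The stationary correlation is $C_{xy}=\PP_{xy}(T<\infty)$, and its average along the line is $C(r)=\av{C_{0r}}$.

We compare it with the Green function $g(x,y)=\int_0^\infty P_t(x,y)\,dt/z_y$. If all bonds are unit resistors, this is the potential at $y$ when a unit current enters at $x$ and leaves at infinity.

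First we bound $g(0,0)$. Let $R$ be the resistance from $0$ to infinity through the bond $(0,1)$. Let $\ell\ge1$ be the position of the first site on the right with a shortcut; it is geometric with parameter $1-e^{-p}$. Send a unit flow to the right. At $\ell$, let half of it continue, and let half cross the shortcut and turn right. Repeat this on every branch. Generation $n$ has $2^n$ segments carrying current $2^{-n}$, so Thomson's principle gives
\be
R\ge\ell,\qquad \|R\|_k\le2\|\ell+1\|_k\quad(k\ge1),
\label{moments}
\ee
where $\|\cdot\|_k$ is the $L^k$ norm over networks. Since $1/z_0\le g(0,0)\le R$, all positive and negative moments of $g(0,0)$ are finite.

Reversibility gives $\sum_jP_t(x,j)P_t(y,j)/z_j=P_{2t}(x,y)/z_y$. Hence $g(x,y)/2$ is the mean time that the walkers spend together, with weight $1/z_j$ at site $j$. This identity is familiar from the study of collisions~\cite{BPS12}, where it has also been combined with mass transport~\cite{HP15}. The strong Markov property at $T$ turns it into
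\be
g(x,y)=\EE_{xy}[g(Z,Z);\,T<\infty].
\label{key}
\ee
Thus $C_{xy}$ and $g(x,y)$ are comparable, unless the meeting takes place at a site of unusual resistance.

To control such sites, take any $f\ge0$. After meeting, the walkers stay at $Z$ for a mean time $1/2$. Therefore
\[
\EE_{0r}[f(Z);T<\infty]\le2\int_0^\infty\! dt\sum_jf(j)P_t(0,j)P_t(r,j)
\le\int_0^\infty\! dt\sum_jf(j)\left[P_t(0,j)^2+P_t(r,j)^2\right].
\]
The two terms have the same average. By Eq.~(\ref{mtp}), each sum averages to $\av{f(0)\sum_xP_t(x,0)^2}$. Since $P_t(x,0)=z_0P_t(0,x)/z_x$ and $z_x\ge2$, we have $\sum_xP_t(x,0)^2\le z_0P_{2t}(0,0)/2$. Integration yields, for all $r$,
\be
\av{\EE_{0r}[f(Z);T<\infty]}\le\tfrac12\,\av{f(0)\,z_0^2\,g(0,0)}.
\label{place}
\ee

Choose $f(j)=1+g(j,j)$ if $g(j,j)\notin[1/M,M]$, and $f(j)=0$ otherwise. Let $\delta_r$ be the smaller of $\EE_{0r}[f(Z);T<\infty]$ and $1+g(0,0)$. Equation~(\ref{key}), together with $C_{0r}\le1$ and $g(0,r)\le g(0,0)$, gives
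\be
C_{0r}\le Mg(0,r)+\delta_r,\qquad g(0,r)\le MC_{0r}+\delta_r.
\label{compare}
\ee
By Eq.~(\ref{place}) and the moment bounds, $\av{\delta_r}=O(M^{-n})$ for every $n$, uniformly in $r$.

Now set $M=e^{\epsilon r}$. Then $\av{\delta_r}$ decays faster than any exponential. So does every positive moment of $\delta_r$, by H\"older's inequality. So does $\delta_r$ itself almost surely, by the Borel--Cantelli lemma. As $\epsilon>0$ is arbitrary, \emph{$C_{0r}$ and $g(0,r)$ have the same exponential decay rate, both almost surely and in every positive moment.}

\subsection{The stationary state}
\label{stationary}

We now compute these rates. Let $c_i$ be the conductance from site $i$ to infinity through the bond $(i,i+1)$. Let $V_i$ be the conductance through the shortcuts of $i$; the $V_i$ are independent and identically distributed. Put $a_i=V_i+c_i$ and $h(a)=a/(1+a)$. The series and parallel laws give
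\be
c_{i-1}=h(a_i),\qquad
g(0,r)=\frac1{c_-+V_0+c_0}\prod_{i=1}^r\frac1{1+a_i},
\label{product}
\ee
where $c_-$, the conductance to the left of $0$, is an independent copy of $c_0$. The conductance through one shortcut is $b=h(c'+c''+V')$, with independent copies on the right-hand side.

We use Laplace transforms and Bessel kernels, as in Refs.~\cite{BrayRodgers,CurienLeGall}. For $q>0$ define
\be
(B_qf)(s)=\int_0^\infty e^{-s-s'}(s'/s)^{(q-1)/2}I_{q-1}(2\sqrt{ss'})f(s')\,ds'.
\ee
For $q=0$ add the term $e^{-s}f(0)$. Integrating the series of the Bessel function term by term shows that
\be
B_q\,e^{-as}=(1+a)^{-q}e^{-sh(a)}.
\label{Bexp}
\ee
Consequently $\Phi(s)=\av{e^{-sc}}$ and $W(s)=\av{e^{-sV}}$ obey the closed equations
\be
\Phi=B_0(W\Phi),\qquad W=\exp\left\{-p\left[1-B_0(W\Phi^2)\right]\right\}.
\label{cavity}
\ee
The relevant solution is the monotone limit of the iteration started from $\Phi=e^{-s}$ and $W=\exp[-p(1-e^{-s})]$. Indeed, the iterates describe the tree grounded at increasing distances.

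For $q>0$ we work in $L^2(s^{q-1}ds/\Gamma(q))$. There $B_q=e^{-H_q}$, where
\be
H_q=-s\frac{d^2}{ds^2}-q\frac d{ds}
\ee
is minus the radial Laplacian in dimension $2q$, with radius $2\sqrt s$. Its quadratic form is $\int s^q\psi'^2ds/\Gamma(q)$ and its spectrum is $[0,\infty)$.

Let $F_r(s)=\av{e^{-sc_0}\prod_{i=1}^r(1+a_i)^{-q}}$. By Eq.~(\ref{Bexp}) and independence, $F_r=B_q(WF_{r-1})$, with $F_0=\Phi$. Writing the $q$th power of the first factor of $g(0,r)$ as a Gamma integral, we get
\be
\av{g(0,r)^q}=\frac1{\Gamma(q)}\int_0^\infty s^{q-1}\Phi WF_r\,ds=(v,\mathcal T_q^{\,r}v),
\qquad\mathcal T_q=\sqrt W\,B_q\sqrt W,\quad v=\sqrt W\,\Phi.
\label{transfer}
\ee
The case $r=0$ shows that $v\in L^2$.

The operator $\mathcal T_q$ is self-adjoint and nonnegative, and its kernel is positive. If $|f|\le Kv$, then $(f,\mathcal T_q^rf)\le K^2(v,\mathcal T_q^rv)$. Such $f$ are dense, because $v>0$. The spectral measure of $v$ therefore reaches $\|\mathcal T_q\|$. With Section~\ref{equation} we conclude that, for all $p>0$ and $q>0$,
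\be
\lambda_q\equiv-\lim_{r\to\infty}\frac1r\ln\av{C_{0r}^{\,q}}=-\ln\left\|\sqrt W\,B_q\sqrt W\right\|.
\label{lambdaq}
\ee
The correlation length of the quenched model is $\xi=1/\lambda_1$. For a single network, the ergodic theorem applied to Eq.~(\ref{product}) gives, almost surely,
\be
\lambda_{\rm typ}\equiv-\lim_{r\to\infty}\frac1r\ln C_{0r}=\av{\ln(1+a)}=\int_0^\infty e^{-s}(1-W\Phi)\frac{ds}s.
\label{lambdatyp}
\ee

From $W\ge e^{-p}$ we get $\lambda_q\le p$. From $g(0,r)\le c_-^{-1}\prod_{i=1}^r(1+V_i)^{-1}$ we get $\lambda_q>0$. Thus $1/p\le\xi<\infty$ for every $p$.

For small $p$, Eq.~(\ref{cavity}) reduces to a differential equation. We prove in the Appendix that $\Phi(s/p)$ tends to the unique decreasing solution, with finite slope at the origin, of
\be
s\varphi''=\varphi-\varphi^3,\qquad\varphi(0)=1,\quad\varphi(\infty)=0.
\label{ode}
\ee
We also prove that
\be
\lim_{p\to0}\frac{\lambda_q}p=\mu_q\equiv\inf{\rm spec}\,(H_q+1-\varphi^2),\qquad
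\lim_{p\to0}\frac{\lambda_{\rm typ}}p=\lim_{p\to0}\frac{\av c}p=m\equiv-\varphi'(0),
\label{smallp}
\ee
where
\be
\tfrac57\le\mu_1<0.98,\qquad\ln3\le m\le\ln4,\qquad\mu_q=1\ \text{ for }q\ge\tfrac{11}7.
\label{constants}
\ee
Hence $\xi\simeq1/(\mu_1p)$. Since $m>1>\mu_1$, the typical correlation decays strictly faster than the average one. The high moments all decay, to leading order, at the rate $p$, which is the cost per site of a stretch without shortcuts.

\subsection{The density of active bonds}
\label{plateau}

The stationary fraction of ring bonds joining opposite spins is $n_A=[1-C(1)]/2$. It is convenient to study first the weighted quantity
\be
\Theta=\av{z_0\sum_{y\sim0}(1-C_{0y})}.
\ee
Consider the Hilbert space of symmetric functions $u(x,y)$ with norm and energy
\[
\|u\|^2=\av{\sum_yz_0z_y\,u(y,0)^2},\qquad
\mathcal E(u)=\av{z_0\sum_{\text{bonds }\{x,y\}}[u(x,0)-u(y,0)]^2}.
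\]
By Eq.~(\ref{mtp}) the two walkers contribute equally to the form of $\mathcal L$. So $\mathcal L$ is bounded and self-adjoint, with $(u,-\mathcal Lu)=2\mathcal E(u)$.

Let $C^\epsilon_{xy}=\EE_{xy}e^{-\epsilon T}$. Counting the time spent together as before,
\[
(C^\epsilon_{0y})^2\le C^\epsilon_{0y}\le(2+\epsilon)\int_0^\infty e^{-\epsilon t}\sum_jP_t(0,j)P_t(y,j)\,dt.
\]
Using $\sum_yz_yP_t(y,j)=z_j$ and Eq.~(\ref{mtp}), we find $\|C^\epsilon\|^2\le(2+\epsilon)\av{z_0^2}/\epsilon<\infty$.

Off the diagonal $(\epsilon-\mathcal L)C^\epsilon=0$. Hence $C^\epsilon$ minimizes $\epsilon\|u\|^2+2\mathcal E(u)$ among functions with $u(x,x)=1$. The minimum is
\[
(C^\epsilon,(\epsilon-\mathcal L)C^\epsilon)=\epsilon\av{z_0^2}+2\,\av{z_0\sum_{y\sim0}(1-C^\epsilon_{0y})}.
\]
Taking the infimum over $\epsilon>0$ gives a Dirichlet principle,
\be
\Theta=\inf\{\mathcal E(u):\ u(x,x)=1,\ \|u\|<\infty\}.
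\label{var}
\ee

For a lower bound, note that $u(\cdot,0)$ is square summable and equals 1 at $0$. Its Dirichlet sum is therefore at least the conductance $1/g(0,0)$.

For an upper bound, let $\Lambda>1$ solve $\Lambda^2=(1+p)\Lambda+p$, and take $u=\Lambda^{-d(x,y)}$, with $d$ the graph distance. Moving away from $0$, a ring bond is followed by one ring bond, and a shortcut by two. Each is also followed by $p$ shortcuts on average. Give weight $1$ to ring bonds and $1+1/\Lambda$ to shortcuts. The mean total weight is then multiplied by $\Lambda$ at each step. Given $z_0$, the mean number of bonds between distances $n$ and $n+1$ is thus at most $2(z_0-1)\Lambda^n$. This implies $\|u\|<\infty$. Each of these bonds contributes $\Lambda^{-2n}(1-1/\Lambda)^2$, so for every $p$
\be
4\av c\le\av{z_0/g(0,0)}\le\Theta\le2(2+4p+p^2)(1-1/\Lambda).
\label{Thetabounds}
\ee
For small $p$ the two ends are $4mp+o(p)$ and $8p+o(p)$.

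It remains to relate $\Theta$ to $n_A$. The difference $\Theta-8n_A$ comes from networks with $z_0\ge3$, and those with $z_0\ge4$ contribute $O(p^2)$. Given $z_0=3$, the network converges locally, as $p\to0$, to two lines joined by one bond. Ground this graph at distance $N$ from $0$. Then $g(x,y)=N/4+O(1)$ for fixed $x,y$, while $g(j,j)\le N$ for all $j$. Equation~(\ref{key}) also holds for absorbed walkers, so from any starting points the meeting probability is at least $1/4$. By L\'evy's zero-one law it equals 1. Therefore $\Theta=8n_A+o(p)$, and
\be
\frac{\ln3}2-o(1)\le\frac{n_A}p\le1+o(1)\qquad(p\to0).
\label{nA}
\ee
In particular, $1-C(1)>p\ge1/\xi$ for small $p$. The initial decay of $C(r)$ is steeper than its asymptotic decay. The exponential form fitted to the quenched data in Ref.~\cite{VC04} is thus only approximate.

\subsection{Preasymptotic dynamics}
\label{finite}

Now fix $p$ and let $L$ be large but finite. Limits as $L\to\infty$ are in probability over networks. The stationary law of a walker is $\pi_x=z_x/\sum_yz_y$. With probability tending to 1, the lazy walk has mixing time $O(\ln^2L)$~\cite{ABL}, and the relaxation time obeys the same bound. After a time $t_L=L^{1/4}$, a walker therefore has law $\pi$ up to $o(1)$, whatever its starting point.

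We first show that
\be
\frac1L\sum_xz_x\sum_{y\sim x}\PP_{xy}(T>t)\to\Theta\qquad\text{if }t\to\infty,\quad t\le2t_L.
\label{early}
\ee
At a fixed time $t_0$ the left side converges to its value $\Theta(t_0)$ on the tree, because the neighborhoods of two random sites are asymptotically independent. Moreover $\Theta(t_0)\downarrow\Theta$ as $t_0\to\infty$.

For longer times, reveal the shortcuts of a site only when a walker first visits it. Up to time $2t_L$ the walkers make $O(t_L)$ steps and reveal $O(t_L)$ shortcuts. The probability that a far end falls within ring distance $O(t_L)$ of another far end, or of the starting point, is $O(t_L^3/L)\to0$. Averaged over networks, the process thus agrees with that on the tree up to $o(1)$ in total variation. The mean decrease of the left side of Eq.~(\ref{early}) between $t_0$ and $2t_L$ consequently tends to $\Theta(t_0)-\Theta$. This proves Eq.~(\ref{early}).

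Next put $\epsilon=\alpha/L$ and $\chi=\sum_{x,y}\pi_x\pi_yC^\epsilon_{xy}$. The average of $\mathcal LC^\epsilon$ under $\pi\otimes\pi$ vanishes, so
\be
\epsilon\chi=\sum_x\pi_x^2\Big[\epsilon+\frac2{z_x}\sum_{y\sim x}(1-C^\epsilon_{xy})\Big].
\label{balance}
\ee
Given the history up to $t_L$, the pair has law $\pi\otimes\pi$ at time $2t_L$, up to $o(1)$. Hence
\be
1-C^\epsilon_{xy}=\PP_{xy}(T>t_L)(1-\chi)+O\big(\PP_{xy}(t_L<T\le2t_L)\big)+o(1).
\label{split}
\ee
Insert this into Eq.~(\ref{balance}) and use Eq.~(\ref{early}). The result is $\alpha\chi=2\Theta(2+p)^{-2}(1-\chi)+o(1)$ for every $\alpha>0$. So the meeting time of two stationary walkers is asymptotically exponential, on the scale
\be
\tau=\frac{(2+p)^2}{2\Theta}\,L.
\label{tau}
\ee
From any starting points the walkers meet within a time $t_L+L$ with probability bounded below. Thus $T/L$ is uniformly integrable, and the mean stationary meeting time is $\tau[1+o(1)]$.

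The argument for Eq.~(\ref{early}) applies equally to the unweighted sum over ring bonds. Splitting at $t_L$ and $2t_L$ as in Eq.~(\ref{split}) then gives the mean fraction of active ring bonds,
\be
n_A(t)=n_A\,e^{-t/\tau}+o(1)\qquad(t,L\to\infty).
\ee

Finally we use Theorem~1.3 of Ref.~\cite{Oliveira13}. It applies, in particular, if $(1+t_{\rm mix})\max_x\pi_x$ decays as a power of $L$, where $t_{\rm mix}$ is the mixing time. That is the case here. It states that the consensus time, divided by the mean stationary meeting time, converges in law and in mean to $\sum_{i>K}E_i$. The $E_i$ are independent exponentials of rate $i(i-1)/2$, and $K$ is independent of them, equal to $k\ge1$ with probability $2^{-k}$. The mean of this sum is $\sum_k2^{1-k}/k=2\ln2$. The mean consensus time is therefore $t_c\simeq2\tau\ln2$. By Eq.~(\ref{Thetabounds}),
\be
\frac{\ln2}2-o(1)\le p\lim_{L\to\infty}\frac{t_c}L\le\frac{\ln2}{\ln3}+o(1)\qquad(p\to0).
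\label{taubounds}
\ee

To summarize, the quenched network stays for a time of order $L/p$ in a state with correlation length $1/(\mu_1p)$ and with a density of active bonds of order $p$. The annealed approximation misses each of these scales by a factor of order $\sqrt p$.

\section{Extension to shortcuts of finite lifetime}
\label{lifetime}

Let each non-neighboring pair now redraw its state at rate $\gamma$, in the spirit of the blinking networks of Ref.~\cite{Belykh04}. The quenched network is $\gamma=0$, and the annealed one is $\gamma\to\infty$. For $L\to\infty$, each site acquires shortcuts at rate $p\gamma$. Each shortcut lasts an exponential time of mean $1/\gamma$ and leads to a new line. The network process is reversible, so $C(r)$ is still the averaged probability that two walkers meet. If they lie on opposite sides of a shortcut when it disappears, they are separated forever.

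Set
\[
w=\sqrt{\gamma^2+2\gamma},\qquad\eta=1+\gamma-w,\qquad\theta=1+2/\gamma,\qquad\zeta=p\sqrt\theta.
\]
For a free walker on $\mathbb Z$, the time $t_x$ needed to reach $x$ from $0$ satisfies $\EE e^{-\gamma t_x}=\eta^{|x|}$, and $\sum_x\eta^{|x|}=\sqrt\theta$. We study the limit $\zeta\to0$, which means $p\to0$ and $\gamma/p^2\to\infty$. All estimates below are uniform in $\gamma$.

\emph{Discovery of shortcuts.} A walker inspects the shortcuts of its site only when it is about to jump. Given the past, the number of previously unseen shortcuts that it finds is Poisson with mean $p(1-e^{-\gamma\Delta})$. Here $\Delta\le\infty$ is the time since that site was last inspected. We call the sum of these means the exposure. Start at a time when no discovered shortcut is alive. Until the next discovery the walkers are free. Given the free paths, the probability of no discovery is the exponential of minus the exposure.

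Let $A$ be the exposure of one free walker in a time window of length $t$, ignoring all inspections before the window. Those earlier inspections, whatever they are, lower the exposure by at most $p\sum_xe^{-\gamma t_x}$, which has mean $\zeta$.

Suppose in particular that the past is that of the same free walker, run from time $-\infty$. By time reversal, $\Delta$ is a holding time plus a return time from a neighboring site. The mean exposure per unit time is then
\be
\frac1{t_*}=p\Big(1-\frac\eta{1+\gamma}\Big)=\frac{pw}{1+\gamma}.
\label{tstar}
\ee
It follows that $t/t_*\le\EE A\le t/t_*+\zeta$. Note that $t_*$ is of order $\theta/\zeta$. From $1-e^{-\gamma\Delta}\le\min(1,\gamma\Delta)$ we also have
\be
A\le p\times(\text{number of jumps}),\qquad A\le p(1+\gamma t)\times(\text{number of sites visited}).
\label{exposure}
\ee

Take windows of length $N\theta$, with $N$ fixed. The first bound for $\gamma\ge1$, and the second for $\gamma<1$, give $\EE A^2=O(\zeta^2)$. A time $st_*$ contains $O(s/(N\zeta))$ windows, with independent values of $A$. Their sum has variance $O(\zeta)$ and mean $s+O(s/N)+o(1)$. It differs from the true exposure by $O(s/N)+o(1)$ in mean. Let $\zeta\to0$ and then $N\to\infty$. The exposure in time $st_*$ tends to $s$ in probability, uniformly in the past.

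The same holds for each of two walkers while they are more than $\delta\sqrt{t_*}$ apart. To see this, cut the time $st_*$ into windows of length $\delta't_*$. With probability tending to 1 as $\delta'\to0$, neither walker moves by $\delta\sqrt{t_*}/2$ within any window. They then inspect disjoint sets in each window, and the influence of earlier windows totals $O(\zeta/\delta')$ in mean. So the next discovery comes after a time that is asymptotically exponential, with mean $t_*/2$, and independent of the paths.

\emph{Effect of a discovery.} The discovered shortcut has a remaining lifetime that is exponential with mean $1/\gamma$. If it is the only shortcut, the walkers cover $O(\sqrt\theta)=o(\sqrt{t_*})$ sites during this time. The second walker therefore does not reach it, with probability tending to 1. By Eq.~(\ref{exposure}), a further discovery in the meantime has probability $O(\zeta)$. We are left with one walker on two joined lines.

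Let $k$ be the probability that a walker sitting at one end of the shortcut is on the opposite line when the shortcut disappears. At the moment of discovery the walker is about to jump, so the corresponding probability is $k_*=(1+\gamma)k$. Conditioning on that jump gives $k_*=\frac13(1-k)+\frac23\eta k$. Hence
\be
k_*=\frac{1+\gamma}{\gamma+2+2w}\in\left[\tfrac14,\tfrac12\right].
\label{kstar}
\ee
With probability $k_*+o(1)$ the walkers are separated forever. Otherwise they start again, with no discovered shortcut alive, after a negligible delay and displacement.

\emph{The correlation function.} Since $k_*\ge1/4$, the number of these cycles is tight. Until it reaches $\delta\sqrt{t_*}$, the distance between the walkers is therefore asymptotically a Brownian motion of variance $2t$, killed at rate $2k_*/t_*$. From a distance at most $\delta\sqrt{t_*}$, the walkers meet within a time $\delta t_*$, and before any discovery, with probability $1-O(\sqrt\delta)-o(1)$. Let $\delta\to0$. The limiting hitting probability is the bounded solution of $C''=(2k_*/t_*)C$ with $C(0)=1$. The argument applies along any sequence for which $r/\sqrt{t_*}$ converges in $[0,\infty]$. Equations~(\ref{tstar}) and~(\ref{kstar}) thus give
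\be
\sup_{r\ge0}\left|C(r)-e^{-r/\xi}\right|\to0,\qquad
\xi^2=\frac{2+\sqrt{1+2/\gamma}}{2p}\qquad(p\to0,\ \gamma/p^2\to\infty).
\label{blink}
\ee

For $\gamma\gg1$ this is the small-$p$ result of Ref.~\cite{VC04}, $\xi^2=3/(2p)$. For $p^2\ll\gamma\ll1$ there is a different regime, with $\xi\simeq p^{-1/2}(2\gamma)^{-1/4}$. This expression reaches the quenched scale $1/p$ when $\gamma$ is of order $p^2$.

\emph{Active bonds.} Start two free walkers on neighboring sites. Let $S$ be the time at which they meet or reach distance $n=\lceil\delta\xi\rceil$. The second outcome has probability $1/n$. Moreover $\EE S=(n-1)/2$ and $\PP(S>t)=O(t^{-1/2})$.

We bound the mean exposure before $S$. By Eq.~(\ref{exposure}), the window $[0,1]$ and each dyadic window up to time $\theta$ contribute $O(p)$. The later windows, of length $\theta$, contribute $O(\zeta\,\EE S/\theta)=O(\delta/\xi)$ in total. The derivation of Eq.~(\ref{blink}) was uniform in the past, so it can be applied at time $S$. Thus
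\[
1-C(1)=\frac{1-e^{-\delta}+o(1)}n+O(\delta/\xi)+O\big(p\ln(2\theta)\big).
\]
Since $p\xi$ is of order $\sqrt\zeta$, letting $\delta\to0$ gives
\be
n_A=\frac{1+o(1)}{2\xi}\qquad\text{if }\zeta\ln^2(2\theta)\to0.
\ee
This covers all $\gamma\ge p^{2-\epsilon}$, for any fixed $\epsilon>0$.

\section{Extension to $\nu>1$}
\label{range}

Return to the quenched network, and join each site to its $\nu$ nearest sites on either side. The derivations of Eqs.~(\ref{compare}), (\ref{var}) and~(\ref{tau}) do not depend on the range of the ring bonds, and the mixing bound of Ref.~\cite{ABL} holds for every $\nu$. Hence $\tau=(2\nu+p)^2L/(2\Theta_\nu)$, where $\Theta_\nu$ is given by Eq.~(\ref{var}) on the new network.

We can compare the two variational problems. The added bonds increase each degree by a factor at most $\nu$. By the Cauchy--Schwarz inequality, the bonds of length $j$ contribute to a Dirichlet sum at most $j^2$ times as much as the bonds of length 1. Therefore
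\be
\Theta\le\Theta_\nu\le\nu\,\frac{\nu(\nu+1)(2\nu+1)}6\,\Theta.
\ee
For every fixed $\nu$, the quenched ordering time is of order $L/p$ at small $p$. This contrasts with the order $Lp^{-1/2}$ reported for the annealed network~\cite{VC04}.

\section{Conclusions}

The voter model on a small world can be analyzed without annealing the network. With fixed shortcuts, its correlations decay at the same rates as the Green function, and a transfer operator gives these rates exactly for every $p$. With shortcuts of lifetime much shorter than $p^{-2}$, the correlation function at small $p$ is a pure exponential, and its length is known in closed form. The annealed value of that length is correct only when the network changes much faster than the opinions.

Some questions remain open. On the quenched network we have the decay rate of $C(r)$ but not its full shape. The amplitudes of $n_A$ and $\tau$ are characterized variationally and bounded, but not evaluated. We have not computed the correlation length for $\nu>1$. Nor have we treated the window $0<\gamma\lesssim p^2$, in which a walker encounters several shortcuts during the life of one.

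\appendix
\section*{Appendix}

Here we prove Eqs.~(\ref{ode})--(\ref{constants}). A differential equation of the same kind was obtained for the conductance of a different random tree by Curien and Le Gall~\cite{CurienLeGall}.

\emph{The limiting equation.} Let $p<1$ and $Y=c/p$. We have $\av a-\av c=p\av b$ and $a-h(a)\ge h(a)^2$, so $\av{c^2}\le p\av b$. Also $\av b\le2\av c+p\av b$. Together these give $\|Y\|_2\le2/(1-p)$. By Eq.~(\ref{moments}), $\av{1/Y}$ is bounded as well. Along subsequences $p\to0$, $Y$ therefore converges in law to a variable in $(0,\infty)$, and the means converge. Call the limiting Laplace transform $\varphi$.

Write $W(s/p)=e^{-pU_p(s)}$, where $U_p=1-\av{e^{-sb/p}}$. Since $V'=0$ with probability tending to 1, $U_p\to U\equiv1-\varphi^2$. The convergence is uniform, because all these functions increase from 0 to 1 and $U$ is continuous.

The variable $a$ has the law of $c/(1-c)$, and $\av{e^{-sa}}=W\Phi$. Therefore
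\[
\Phi(s/p)\,\frac{1-e^{-pU_p(s)}}p=\av{\frac{e^{-sY}}p\left[1-\exp\Big(-\frac{spY^2}{1-pY}\Big)\right]}.
\]
Fix $s>0$. The function averaged on the right is at most $2sY^2e^{-sY}$ if $pY\le1/2$, and at most $2Ye^{-sY}$ otherwise. It is thus uniformly bounded, and it converges locally uniformly to $sY^2e^{-sY}$. Passing to the limit gives Eq.~(\ref{ode}).

\emph{Uniqueness.} Any solution in the stated class is convex and has $\varphi'<0$. Regard $y=\ln s$ as a function of $u=1-\varphi\in(0,1)$. Then
\[
y''+y'^2=(\varphi-\varphi^3)\,e^y\,y'^3.
\]
Let $D=y-\tilde y$ be the difference of two solutions. At a critical point, $D''$ has the sign of $D$. So $D$ has no positive interior maximum and no negative interior minimum.

For large $s$, the maximum principle places $\varphi$ between multiples of $\sqrt sK_1(2\sqrt s)$ and $\sqrt sK_1(2\sqrt{(1-\epsilon)s})$. Hence $\ln\varphi\sim-2\sqrt s$, and $D\to0$ as $u\to1$. Near the origin $\varphi''\to2m$, which gives $y=\ln(u/m)+o(1)$ and $y'=1/u+1/m+o(1)$. Thus $D(0)=\ln(\tilde m/m)$ and $D'(0)=1/m-1/\tilde m$ have the same sign. If they were nonzero, $D$ would have a forbidden extremum. So $D$ vanishes at both ends, and hence everywhere. In particular, all subsequences have the same limit.

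\emph{The rates.} We have $\av c/p\to m$. Since $\av c\le\av{\ln(1+a)}\le\av a=\av c+O(p^2)$, also $\lambda_{\rm typ}/p\to m$.

Rescaling $s$ makes $\mathcal T_q$ unitarily equivalent to $e^{-pU_p/2}e^{-pH_q}e^{-pU_p/2}$. The kernel is positive, so replacing $U_p$ by $U$ changes the logarithm of the norm by at most $p\sup|U_p-U|=o(p)$. Let $X_t$ be the squared Bessel process generated by $-H_q$. The Feynman--Kac formula and the Schur test for symmetric kernels give
\[
\left\|e^{-pU/2}e^{-pH_q}e^{-pU/2}-e^{-p(H_q+U)}\right\|\le2p\sup_{t\le p}\,\sup_s\EE_s|U(X_t)-U(s)|.
\]
The right side is $o(p)$, because $X$ is a Feller process and $1-U$ is continuous and vanishes at infinity. Thus $\|\mathcal T_q\|=e^{-p\mu_q}+o(p)$, which completes the proof of Eq.~(\ref{smallp}).

\emph{Bounds on $m$.} Let $Y_1,Y_2,\dots$ be independent, with Laplace transform $\varphi$. Frullani's integral and Jensen's inequality give
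\[
m=\int_0^\infty\frac{\varphi-\varphi^3}s\,ds=-\av{\ln\frac{Y_1}{Y_1+Y_2+Y_3}}\ge\ln3.
\]
Jensen's inequality also gives $\varphi\ge e^{-ms}$. Integrating by parts,
\[
m^2=-2\int_0^\infty\varphi'\varphi''ds=\frac12\int_0^\infty\frac{(1-\varphi^2)^2}{s^2}ds\le\frac12\int_0^\infty\frac{(1-e^{-2ms})^2}{s^2}ds=m\ln4.
\]

\emph{Bounds on $\mu_q$.} Put $J_n=\int_0^\infty\varphi^nds=\av{(Y_1+\dots+Y_n)^{-1}}$. Multiply Eq.~(\ref{ode}) by $\varphi$, and separately by $s\varphi'$, and integrate:
\[
\tfrac12-\int s\varphi'^2ds=J_2-J_4,\qquad\int s\varphi'^2ds=\tfrac12J_2-\tfrac14J_4.
\]
Hence $6J_2-5J_4=2$. Convexity of $1/x$ gives $J_4\le J_2/2$. So $J_2\le4/7$ and $J_4\le2/7$.

Let $\psi$ be smooth with bounded support in $[0,\infty)$. Normalize it by $\int s^{q-1}\psi^2ds=1$ and put $\mathcal K=\int s^q\psi'^2ds$. Then $\mu_q$ is the infimum of $1+\mathcal K-\int s^{q-1}\varphi^2\psi^2ds$, and $\mu_q\le1$.

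For $q>1$, the Cauchy--Schwarz inequality applied to $\psi(s)=-\int_s^\infty\psi'$ gives $s^{q-1}\psi^2\le\mathcal K/(q-1)$. The last integral is then at most $J_2\mathcal K/(q-1)$. So $\mu_q=1$ for $q\ge11/7$.

For $q=1$, Minkowski's inequality gives $(\int\psi^4ds)^{1/2}\le\int\sqrt s\,|(\psi^2)'|\,ds\le2\sqrt{\mathcal K}$. Therefore $\int\varphi^2\psi^2ds\le2\sqrt{J_4\mathcal K}\le\mathcal K+J_4$, and $\mu_1\ge5/7$. Finally, take the trial function $\psi^2=\frac12e^{-s/2}$ and use $\varphi^2\ge16^{-s}$. This gives
\[
\mu_1\le1+\frac18-\frac1{1+2\ln16}<0.98.
\]

\end{document}
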